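\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\vp}{\mathsf v}
\newcommand{\h}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hamidoune's conjecture on weighted sums]{The counterexamples to Hamidoune's conjecture on weighted subsequence sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an abelian group of order $m$. Let $W$ be a sequence of $n\geq 2$ integers with sum divisible by $m$, at most one of which has a common factor with $m$. Let $S$ be a sequence of at least $m+n-1$ elements of $G$, none occurring more than $n$ times. Hamidoune conjectured that the $W$-weighted subsequence sums of $S$ cover a nontrivial subgroup. Grynkiewicz, Marchan and Ordaz disproved this and described the counterexamples with $n\geq m/2$.

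We replace the hypothesis $n\geq m/2$ by $n\geq 7$. In this range, a counterexample $S$ exists if and only if $G$ is cyclic, $W\equiv x^t(-x)^t0 \pmod m$, and an explicit inequality in $m$ and $n$ holds. The sequence $S$ must then lie in a short arithmetic progression, and we determine all such $S$ when $m\leq n(n-2)$. For $n=3$, we construct counterexamples over groups of every rank. The cases $n=4,5,6$ remain open.
\end{abstract}

\maketitle

\section{Notation}

Our notation is largely that of \cite{GMO}. Groups are abelian and additive, and $[a,b]$ is an interval of integers. For $A\subseteq G$ and $w\in\Z$, let $w\cdot A=\{wa: a\in A\}$. The \emph{stabilizer} of $A$ is $H(A)=\{g\in G: g+A=A\}$, and $A$ is \emph{aperiodic} if $H(A)=\{0\}$. For finite, nonempty $A\subseteq \Z$, let $\diam A=\max A-\min A$.

A \emph{sequence} over $G$ is an element $S$ of the free abelian monoid $\Fc(G)$. We write $|S|$, $\sigma(S)$, $\supp(S)$ and $\h(S)$ for its length, sum, support and maximum multiplicity, and $\vp_C(S)$ for the number of its terms in a set $C$. For $W=w_1\cdots w_n\in\Fc(\Z)$, let
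$$\Sigma_n(W,S)=\{w_1s_1+\ldots+w_ns_n : s_1\cdots s_n\mid S\}\quad\mbox{and}\quad \Sigma_n(S)=\Sigma_n(1^n,S).$$
Finite sets are identified with sequences having no repeated term. An \emph{$n$-setpartition} of $S$ is a factorization of $S$ into $n$ nonempty sets. One exists when $\h(S)\leq n\leq |S|$, and its sets can then be chosen with sizes differing by at most one.

If $G$ is cyclic, a \emph{lift} of $S\in\Fc(G)$ is a sequence $T\in\Fc(\Z)$ carried onto $S$ by a map $a\mapsto g_0+ag$, where $g_0\in G$ and $g$ generates $G$. If the terms of $T$ are $a_1\leq\ldots\leq a_N$ and $t\leq N$, we set
$$L_t(T)=\diam \Sigma_t(T)=\sum_{i=1}^t(a_{N+1-i}-a_i).$$
Finally, for $m\geq 2$, let
$$\mu(m)=\min\Big\{\Big\lfloor \frac q2\Big\rfloor\frac mq : q\mbox{ a prime divisor of } m\Big\}\leq \frac m2.$$

\section{Introduction}

The Erd\H{o}s-Ginzburg-Ziv Theorem \cite{EGZ} states that $0\in\Sigma_{|G|}(S)$ whenever $|S|\geq 2|G|-1$. A weighted version, conjectured by Caro, was proved by Grynkiewicz \cite{WEGZ}, who also gave a condition under which the weighted sums cover a whole subgroup.

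\begin{theirtheorem}\label{thm-wegz}
Let $G$ be a finite, nontrivial abelian group, let $W=w_1\cdots w_n\in\Fc(\Z)$ with $\sigma(W)\equiv 0\pmod{\exp(G)}$, and let $S\in\Fc(G)$ with $|S|\geq n+|G|-1$. If $S$ has an $n$-setpartition $A_1,\ldots,A_n$ with $|w_i\cdot A_i|=|A_i|$ for all $i$, then $\Sigma_n(W,S)$ contains a nontrivial subgroup.
\end{theirtheorem}

Let $G$ have order $m\geq 2$, let $W=w_1\cdots w_n\in\Fc(\Z)$ with $n\geq 2$, and let $S\in\Fc(G)$. We call $(W,S)$ \emph{admissible} if $w_1,\ldots,w_{n-1}$ are relatively prime to $m$ and
$$\sigma(W)\equiv 0\pmod{\exp(G)},\qquad \h(S)\leq n,\qquad |S|\geq m+n-1.$$
Theorem \ref{thm-wegz} settled many cases of the following conjecture of Hamidoune \cite{Ham}.

\begin{conjecture}\label{conj}
If $(W,S)$ is admissible and $\sigma(W)\equiv 0\pmod m$, then $\Sigma_n(W,S)$ contains a nontrivial subgroup.
\end{conjecture}

We will not need the stronger congruence. So by a \emph{counterexample} we mean any admissible pair for which $\Sigma_n(W,S)$ contains no nontrivial subgroup. Grynkiewicz, Marchan and Ordaz \cite{GMO} found two families of counterexamples, one with $m=2n+1$ prime and one with $m=n+1$ a power of two. They also proved the following.

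\begin{theirtheorem}\label{thm-gmo}
Let $(W,S)$ be a counterexample with $\sigma(W)\equiv 0\pmod m$ and $n\geq m/2$. Then $G$ is a cyclic $2$-group, $n=m-1$, $|\supp(S)|=2$, and $W\equiv x^{(n-1)/2}(-x)^{(n-1)/2}0\pmod m$ for some $x$.
\end{theirtheorem}

Other results of \cite{GMO} have since been sharpened in the unweighted case \cite{Itt}, but we know of no improvement to Theorem \ref{thm-gmo}. Our main result replaces the bound $m/2$ by an absolute constant.

\begin{theorem}\label{thm-main}
Let $(W,S)$ be a counterexample over an abelian group $G$ of order $m$, with $n=|W|\geq 7$. Write $m-1=un+v$ with $0\leq v<n$. Then:

(i) $G$ is cyclic, $n=2t+1$ is odd, and $W\equiv x^t(-x)^t0\pmod m$ for some $x$ relatively prime to $m$;

(ii) $ut+\min\{v,t\}<\mu(m)$;

(iii) $S$ has a lift $T$ with
$$\diam\supp(T)<\frac mt\quad\mbox{ and }\quad L_t(T)<\mu(m)+\Big\lfloor\frac{u-1}{n-3}\Big\rfloor.$$
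\end{theorem}

The converse is elementary.

\begin{proposition}\label{prop-converse}
Suppose $G$ and $W$ satisfy Theorem \ref{thm-main}(i) with $t\geq 1$. If $(W,S)$ is admissible and $S$ has a lift $T$ with $L_t(T)<\mu(m)$, then $(W,S)$ is a counterexample. Such an $S$ exists whenever Theorem \ref{thm-main}(ii) holds.
\end{proposition}

\begin{corollary}\label{cor}
Let $n\geq 7$.

(a) Given $G$ and $W$, there is a counterexample $(W,S)$ if and only if (i) and (ii) of Theorem \ref{thm-main} hold.

(b) If $m\leq n(n-2)$, then an admissible pair $(W,S)$ is a counterexample if and only if (i) holds and $S$ has a lift $T$ with $L_t(T)<\mu(m)$.

(c) Conjecture \ref{conj} is true if $G$ is non-cyclic, if $n$ is even, or if $m$ has an odd prime divisor $q\leq n$. It is false for every other pair $(G,n)$ with $m\geq n^3$.
\end{corollary}

When $n\geq m/2$, condition (ii) forces $m=n+1$ to be a power of two, and (iii) then forces $|\supp(S)|=2$. Thus we recover Theorem \ref{thm-gmo} for $n\geq 7$. Section 3 contains an example showing that the last term in (iii) cannot be omitted.

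There are no counterexamples with $n=2$, by Theorem \ref{thm-wegz}. However, Theorem \ref{thm-main} does need some lower bound on $n$.

\begin{proposition}\label{prop-three}
For every $r\geq 1$ and every sufficiently large prime $p$, there is a counterexample over $(\Z/p\Z)^r$ with $W=1(-1)0$.
\end{proposition}

We have not been able to decide whether Theorem \ref{thm-main} holds for $n=4,5,6$. The case $n=4$, with $W=1^2(-2)0$, would imply $A+A-2\cdot A=\Z/p\Z$ for all primes $p>3$ and all $A\subseteq\Z/p\Z$ with $|A|\geq (p+3)/4$. Lev, Matolcsi, Pach and Varga \cite{LMPV} prove this for $|A|>2p/7$.

The proof of Theorem \ref{thm-gmo} uses Kemperman's critical pair theory, which applies because the relevant sumset attains Kneser's bound. For small $n$, that bound can be exceeded by almost the size of a summand. We use the following inverse theorem instead.

\begin{theorem}\label{thm-inverse}
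Let $G$ be an abelian group of order $m$, let $k\geq 6$ and $b\geq 1$, and let $B_1,\ldots,B_k\subseteq G$ with $b_i:=|B_i|-1\in\{b,b+1\}$. Suppose that $B_1+\ldots+B_k$ is aperiodic, that no $B_i+B_j$ with $i\neq j$ contains a coset of a nontrivial subgroup, and that
$$\tau:=m-2-\sum_{i=1}^kb_i\leq b-1.$$
Then $G$ has a generator $g$ such that each $B_i$ lies in an arithmetic progression with difference $g$ and at most $|B_i|+\tau$ terms.
\end{theorem}

The closest earlier results are the $3k-4$ theorems modulo a prime, surveyed in \cite{G3k}. For distinct summands of high density, \cite{G3k} allows $|A+B|-|A|-|B|$ to be about $0.05\min\{|A|,|B|\}$. We must allow about $\frac13\min\{|A|,|B|\}$, in an arbitrary group, but we have further summands to work with.

Section 3 gives the constructions. Theorem \ref{thm-inverse} is proved in Section 4, and Theorem \ref{thm-main} and Corollary \ref{cor} in Section 5.

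\section{On Conjecture \ref{conj}}

Since $\sigma(W)\equiv 0\pmod{\exp(G)}$, translating $S$ does not change $\Sigma_n(W,S)$. We use this freely. Our first construction includes both families from \cite{GMO}.

\begin{proof}[Proof of Proposition \ref{prop-converse}]
Let $g$ be the generator belonging to the lift, and let $L=L_t(T)$. Every element of $\Sigma_n(W,S)$ has the form $jxg$ with $|j|\leq L$. For a prime $q\mid m$, the integer $j_q=\lfloor q/2\rfloor m/q$ satisfies $L<j_q\leq m/2$. Hence the element $j_qxg$, which lies in the subgroup of order $q$, is not in $\Sigma_n(W,S)$. So $(W,S)$ is a counterexample.

For the last assertion, take $T=0^n1^n\cdots u^n(u+1)^v$. Its length is $m+n-1$, its distinct terms are distinct modulo $m$, and $L_t(T)=ut+\min\{v,t\}$.
\end{proof}

\textbf{Example.} Let $G=\Z/211\Z$, $W=1^3(-1)^30$, $A=\{0\}\cup[4,32]\cup\{36\}$ and $S=\prod_{a\in A}a^7$. Then $|S|=217$, so $(W,S)$ is admissible. Computed in $\Z$, each weighted sum is $\pm 108$ or lies in $[-104,104]$. The residue $105\equiv -106$ is therefore missed, and since $211$ is prime, $(W,S)$ is a counterexample. By Lemma \ref{lem-dilate} below, every lift has $L_3(T)\geq 108$, whereas $\mu(211)=105$.

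\medskip

The next construction is modelled on Ruzsa's niveau sets \cite{Ruzsa}.

\begin{proof}[Proof of Proposition \ref{prop-three}]
It suffices to find $A\subseteq G=(\Z/p\Z)^r$ with $|A|>0.4|G|$ such that $A-A$ contains no nontrivial subgroup, for then $S=\prod_{a\in A}a^3$ works.

Let $f(\vartheta)=\sum_{i=1}^s\cos 2\pi\vartheta_i$ on $(\R/\Z)^s$. By the Central Limit Theorem, we can fix $s\geq r$ so that the open set $\Omega=\{f>r\}$ has measure greater than $0.4$. Let $U\subseteq(\R/\Z)^{s-r+1}$ be the open box of points with all coordinates within $\frac1{\pi s}$ of $\frac12$.

Call a probability measure on a torus \emph{$M$-uniform} if its Fourier coefficients vanish at all nonzero vectors with entries in $[-M,M]$. Such measures tend weakly to Haar measure as $M\to\infty$. So we can fix $M\geq 1$ such that all $M$-uniform measures, on the respective tori, give $\Omega$ mass greater than $0.4$ and give $U$ positive mass.

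Choose an $s\times r$ integer matrix $\Lambda$ such that $\det(C\Lambda)\neq 0$ for every $r\times s$ matrix $C$ of rank $r$ with entries in $[-M,M]$. This is possible because these are finitely many nonzero polynomials in the entries of $\Lambda$. Let $p$ exceed every $|\det(C\Lambda)|$. Any nonzero $c\in[-M,M]^s$ is a row of some such $C$, so $c\Lambda\not\equiv0\pmod p$. Thus the distribution of $\Lambda x/p$, for $x$ uniform in $G$, is $M$-uniform. Hence $A=\{x\in G:\Lambda x/p\in\Omega\}$ has $|A|>0.4|G|$.

Let $g\in G$ be nonzero. The vectors $c\in[-M,M]^s$ with $c\Lambda g\equiv 0\pmod p$ span a rational space of dimension at most $r-1$. So there are $s-r+1$ coordinates on which no nonzero such $c$ is supported. On these coordinates, the distribution of $\Lambda d/p$, for $d$ uniform in $\langle g\rangle$, is $M$-uniform. Hence some $d\in\langle g\rangle$ gives a point of $U$. For this $d$ and all $x\in G$,
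$$f(\Lambda x/p)+f(\Lambda(x+d)/p)\leq 2(r-1)+s\cdot\frac{2\pi}{\pi s}=2r.$$
Thus $x$ and $x+d$ are not both in $A$, and $\langle g\rangle\not\subseteq A-A$.
\end{proof}

\section{On aperiodic sumsets}

In this section we prove Theorem \ref{thm-inverse}. The plan of using a character to move the problem to the integers is Freiman's (see \cite{Nat}), and was carried out for composite moduli by Deshouillers and Freiman \cite{DF}. We need Kneser's Theorem (see \cite{Nat}).

\begin{theirtheorem}[Kneser's Theorem]
If $A_1,\ldots,A_k$ are finite, nonempty subsets of an abelian group and $H=H(A_1+\ldots+A_k)$, then
$$|A_1+\ldots+A_k|\geq\sum_{i=1}^k|A_i+H|-(k-1)|H|.$$
\end{theirtheorem}

The first lemma is standard. Part (a) is the reduction used by Lev and Smeliansky \cite{LS}, and (b) is a bound of Olson \cite{Olson}.

\begin{lemma}\label{lem-mod}
Let $\Gamma$ be an abelian group, let $d\in\Gamma$ have infinite order with $\Gamma/\langle d\rangle$ finite, and let $\phi:\Gamma\to\Gamma/\langle d\rangle$ be the natural map. Let $A,B\subseteq\Gamma$ be finite and nonempty.

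(a) If $d\in B-B$, then $|A+B|\geq|A|+|\phi(A+B)|$.

(b) If $A-A$ generates $\Gamma$, then $|\phi(A+B)|\geq\min\{|\Gamma/\langle d\rangle|,\ |\phi(B)|+\frac12|\phi(A)|\}$.
\end{lemma}

\begin{proof}
(a) We may assume $0,d\in B$, so that $A\subseteq A+B$. Every $\langle d\rangle$-coset meeting $A+B$ contains an element of $(A+B)\setminus A$. This is clear if the coset misses $A$; otherwise add $d$ to its last element lying in $A$.

(b) Suppose the stabilizer $K$ of $\phi(A+B)$ is proper. Then $\phi(A)$ meets two $K$-cosets, so $|\phi(A)+K|-|K|\geq\frac12|\phi(A)|$. Now apply Kneser's Theorem.
\end{proof}

Freiman's argument places a large part of a set in a half circle. The next lemma places the whole of two sets in arcs. As in the work of Green and Ruzsa \cite{GR}, this is done with a Fourier coefficient of a sumset. We write $\widehat A(\chi)=\sum_{a\in A}\chi(a)$.

\begin{lemma}\label{lem-arcs}
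Let $G$ be an abelian group of order $m$, and let $P,Q,F_1,F_2\subseteq G$ be nonempty with $|P|\leq|Q|$ and $P+Q+F_1+F_2\neq G$. Let $E=P+Q$ and
$$\theta=\left(\frac{|F_1||F_2|}{(m-|F_1|)(m-|F_2|)}\right)^{1/2}.$$
If $\theta^2|E|^2+\theta|P||Q|>(|E|-|P|)^2$, then there is a nontrivial character $\chi$ such that $\chi(P)$ and $\chi(Q)$ lie in two arcs whose lengths sum to less than $2\pi$.
\end{lemma}

\begin{proof}
Give each nontrivial character the weight $\omega(\chi)=|\widehat F_1(\chi)\widehat F_2(\chi)|$. By Cauchy-Schwarz and Parseval, the total weight is at most $|F_1||F_2|/\theta$. Both $1_E*1_{F_1}*1_{F_2}$ and $1_P*1_Q*1_{F_1}*1_{F_2}$ vanish somewhere, so Fourier inversion gives
$$\sum_{\chi\neq1}\omega(\chi)|\widehat E(\chi)|\geq|E||F_1||F_2|,\qquad \sum_{\chi\neq1}\omega(\chi)|\widehat P(\chi)\widehat Q(\chi)|\geq|P||Q||F_1||F_2|.$$
Thus the weighted mean of $|\widehat E|^2+|\widehat P\widehat Q|$ is at least $\theta^2|E|^2+\theta|P||Q|$. Let $D=|E|-|P|$. We can then fix $\chi\neq 1$ for which $x=|\widehat P(\chi)|$, $y=|\widehat Q(\chi)|$ and $z=|\widehat E(\chi)|$ satisfy $z^2+xy>D^2$.

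For $a\in P$ and $a'\in Q$, the sets $a+Q$ and $a'+P$ lie in $E$. Hence
$$|\chi(a)\widehat Q(\chi)-\widehat E(\chi)|\leq D\quad\mbox{ and }\quad|\chi(a')\widehat P(\chi)-\widehat E(\chi)|\leq D.$$
In particular, $|x-z|\leq D$ and $|y-z|\leq D$, which together with $z^2+xy>D^2$ forces $xyz\neq0$. Let $\alpha\leq\pi$ be the largest angle between $\widehat E(\chi)$ and some $\chi(a)\widehat Q(\chi)$, and define $\beta$ likewise using the $\chi(a')\widehat P(\chi)$. The law of cosines gives
$$\cos\alpha+\cos\beta\geq\frac{y^2+z^2-D^2}{2yz}+\frac{x^2+z^2-D^2}{2xz}=\frac{(x+y)(z^2+xy-D^2)}{2xyz}>0.$$
So $\alpha+\beta<\pi$, while $\chi(P)$ and $\chi(Q)$ lie in arcs of lengths $2\alpha$ and $2\beta$.
\end{proof}

\begin{lemma}\label{lem-cover}
Let $\Gamma$ be an abelian group and let $\psi:\Gamma\to\Z$ be a surjective homomorphism with finite kernel. Let $P,Q\subseteq\Gamma$ be finite with $0\in P\cap Q$ and $\langle P\cup Q\rangle=\Gamma$. Suppose
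\begin{equation}\label{hered}
|P'+Q'|\geq|P'|+|Q'|-1\quad\mbox{for all nonempty $P'\subseteq P$ and $Q'\subseteq Q$},
\end{equation}
and suppose $\eps:=|P+Q|-|P|-|Q|+1$ satisfies $3\eps\leq\min\{|P|,|Q|\}-2$. Then $\psi$ is an isomorphism, and $\psi(P)$ and $\psi(Q)$ have diameter at most $\max\{|P|,|Q|\}-1+\eps$.
\end{lemma}

\begin{proof}
Let $b=\min\{|P|,|Q|\}-1$, so $0\leq 3\eps\leq b-1$. If $\langle P\rangle\neq\Gamma$, then applying \eqref{hered} to $Q\cap\langle P\rangle$ and $Q\setminus\langle P\rangle$ gives $\eps\geq|P|-1\geq b$, which is false. Thus $P$ generates $\Gamma$, and likewise so does $Q$.

Call a nonempty intersection of $P$ or $Q$ with a fiber of $\psi$ a \emph{layer}. Let $y$ be the maximum size of a layer, attained w.l.o.g. by $Q_0\subseteq Q$, and let $r\geq2$ be the number of layers of $P$. By \eqref{hered}, $|P+Q_0|\geq|P|+r(y-1)$. We obtain $|Q|-y$ further sums by adding the elements of $Q$ below $Q_0$ to a lowest element of $P$, and those above $Q_0$ to a highest one. Hence $\eps\geq(r-1)(y-1)$. If $y\geq 2$, then $\eps\geq1$ and
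$$2\eps\geq 2(r-1)(y-1)\geq ry-2\geq|P|-2\geq3\eps,$$
a contradiction. So $\psi$ is injective on $P$ and on $Q$.

Now assume w.l.o.g. that $\ell:=\diam\psi(Q)\geq\diam\psi(P)$. Take $d\in Q-Q$ with $\psi(d)=\ell$, and let $\phi$ be as in Lemma \ref{lem-mod}. Then $|\phi(Q)|=|Q|-1$ and $|\phi(P)|\geq|P|-1>2\eps$. By Lemma \ref{lem-mod}(a), $|\phi(P+Q)|\leq|\phi(Q)|+\eps$, and then Lemma \ref{lem-mod}(b) gives
$$\ell\,|\ker\psi|=|\Gamma/\langle d\rangle|\leq|Q|-1+\eps.$$
Since $\ell\geq|Q|-1>\eps$, the kernel is trivial, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inverse}]
Translate so that $0\in B_i$ for all $i$. For nonempty $I\subseteq[1,k]$, let
$$\eps(I)=\Big|\sum_{i\in I}B_i\Big|-1-\sum_{i\in I}b_i.$$
All these sumsets are aperiodic. So Kneser's Theorem gives $\eps(I)\geq0$, and $\eps(I\cup J)\geq\eps(I)+\eps(J)$ for disjoint $I$ and $J$. The full sumset is not $G$, so $\eps([1,k])\leq\tau$.

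Re-index so that $\eps:=\eps(\{1,2\})$ is minimal among all pairs and $b_1\leq b_2$. As there are three disjoint pairs,
$$3\eps\leq\tau\leq b-1.$$
Let $P=B_1$, $Q=B_2$ and $E=P+Q$. For $j\geq3$, some pair is disjoint from $\{1,2,j\}$, so $\eps(\{1,2,j\})\leq \tau-\eps$. That is, $|E+B_j|\leq|E|+b_j+\tau-2\eps$. Since $b_j+\tau\leq 2b<|E|$, it follows that
\begin{equation}\label{overlap}
|E\cap(E+d)|\geq|E|-(b_j+\tau-2\eps)>0\quad\mbox{ for all $d\in B_j-B_j$}.
\end{equation}
Hence every $B_j$ lies in $\langle P\cup Q\rangle$. This subgroup therefore has at least $1+\sum b_i=m-1-\tau>m/2$ elements, so it is $G$.

\medskip
\emph{Step 1: Lemma \ref{lem-arcs} applies with $F_1=B_3+B_4$ and $F_2=B_5+\ldots+B_k$.}

Let $\beta_1=b_3+b_4$, $\beta_2=b_5+\ldots+b_k$, $s=b_1+b_2-2b\in\{0,1,2\}$ and $c=2b+1+\eps$. Then $|E|=c+s$, $|F_i|\geq\beta_i+1+\eps$ and $m\leq\beta_1+\beta_2+3b+s+1$. Since $\beta_i\geq2b$, we get
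$$\theta^2\geq\prod_{i=1}^2\frac{\beta_i+1+\eps}{\beta_i+3b+s-\eps}\geq\left(\frac{c}{7b+1+s-c}\right)^2.$$
For $s=0,1,2$, the number $7|P|-(7b+1+s)$ equals $6,5,11$ respectively, so it is at least $5s$. Also $5c\geq7b+1+s$. Together these give $7|P|c\geq(c+s)(7b+1+s)$, and therefore $\theta\geq|E|/(7|P|-|E|)$.

Write $|E|=(2+\xi)|P|$. Then $-\frac12\leq\xi<5$ and $\theta\geq\frac{2+\xi}{5-\xi}$, whence
\begin{align*}
\frac{\theta^2|E|^2+\theta|P||Q|-(|E|-|P|)^2}{|P|^2}&\geq\frac{(2+\xi)^4}{(5-\xi)^2}+\frac{2+\xi}{5-\xi}-(1+\xi)^2\\
&=\frac{1-5\xi+17\xi^2+16\xi^3}{(5-\xi)^2}\geq\frac{1-5\xi+9\xi^2}{(5-\xi)^2}>0.
\end{align*}

\medskip
\emph{Step 2: the sets $B_1$ and $B_2$.}

Let $\chi$ be given by Lemma \ref{lem-arcs}. Lift $P$ and $Q$ to sets $\tilde P,\tilde Q\subseteq G\times\R$ containing $(0,0)$, replacing each $a$ by a pair $(a,\vartheta)$ with $\chi(a)=e^{2\pi i\vartheta}$. We can do this so that the real coordinates lie in two intervals whose lengths sum to less than $1$. The projection to $G$ is then injective on $\tilde P+\tilde Q$. Every nonempty subset of $E$ is aperiodic by hypothesis, so $\tilde P$ and $\tilde Q$ satisfy \eqref{hered} by Kneser's Theorem.

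The group $\Gamma=\langle\tilde P\cup\tilde Q\rangle$ projects onto $G$. Its real coordinate takes values in $\frac1m\Z$, has finite kernel, and is nonzero because $\chi\neq1$. After rescaling this coordinate, Lemma \ref{lem-cover} applies. Thus we may identify $\Gamma$ with $\Z$ and $G$ with $\Z/m\Z$. We claim
\begin{equation}\label{Delta}
\Delta:=\diam\tilde P+\diam\tilde Q\leq b_1+b_2+3\eps=|E|-1+2\eps.
\end{equation}
If $\eps\geq1$, this follows from $\Delta\leq2(b_2+\eps)$ and $b_2\leq b_1+1$. If $\eps=0$, then the integer sets $\tilde P$ and $\tilde Q$ are arithmetic progressions with a common difference. This difference is $1$ because they generate $\Z$, so \eqref{Delta} holds again. Since $\diam\tilde P\geq b_1$, $\diam\tilde Q\geq b_2$ and $3\eps\leq\tau$, the theorem follows for $B_1$ and $B_2$ with $g=1$.

\medskip
\emph{Step 3: the sets $B_j$ with $j\geq3$.}

By \eqref{Delta}, $\Delta\leq3b+1$ and $m\geq\Delta+4b+2$, so $2\Delta<m$. Let $d\in B_j-B_j$. By \eqref{overlap}, $d$ has a representative $\tilde d\in[-\Delta,\Delta]$. It is unique, so $|E\cap(E+d)|\leq\Delta+1-|\tilde d|$. Now \eqref{overlap} and \eqref{Delta} give $|\tilde d|\leq b_j+\tau$.

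As $0\in B_j$, we can represent $B_j$ by integers of absolute value at most $b_j+\tau$. The difference of two of them is congruent to an integer of absolute value at most $b_j+\tau$. It equals that integer, because $m\geq b_j+\tau+5b+2>3(b_j+\tau)$. So the representatives have diameter at most $b_j+\tau$, as required.
\end{proof}

We close the section by showing that the generator in Theorem \ref{thm-inverse} is essentially unique.

\begin{lemma}\label{lem-dilate}
Let $A\subseteq\Z/m\Z$ with $|A|=a+1\geq2$, let $\lambda$ be relatively prime to $m$, and let $w\leq2a$ with $m\geq w+5a$. If $A$ and $\lambda\cdot A$ each lie in a block of $w$ consecutive residues, then $\lambda\equiv\pm1\pmod m$.
\end{lemma}

\begin{proof}
Regard $A$ as a subset of $[0,2a-1]$. It contains two consecutive integers, so after a change of sign we may assume $1\leq\lambda\leq w-1$. Suppose $\lambda\geq2$, and let $\rho=\lfloor(2a-1)/\lambda\rfloor\in[1,a-1]$ and $\gamma=\lfloor5a/\lambda\rfloor$.

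The block containing $\lambda\cdot A$ pulls back to intervals of $w$ integers, separated by gaps of at least $5a$ integers. Sort the elements $x\in A$ into classes according to the interval containing $\lambda x$, and let $r$ be the number of classes. Each class has at most $\rho+1$ elements, so $r(\rho+1)\geq a+1$ and $r\geq2$. Successive classes are separated by at least $\gamma$ integers outside $A$, so
$$(r-1)\gamma\leq a-1.$$

If $\lambda\leq5a/3$, then $\gamma\geq\max\{3,\lfloor5\rho/2\rfloor\}\geq2\rho+1$. Hence $a+1\geq(r-1)(2\rho+1)+2>r(\rho+1)$, a contradiction.

If $\lambda>5a/3$, then $\rho=1$ and $\gamma=2$, and each class is a singleton or a pair $\{x,x+1\}$. For a pair, $\lambda x$ is among the first $w-\lambda<a/3$ residues of the block. So there are fewer than $a/3$ pairs, whence $r-1>2a/3$ and $(r-1)\gamma>a$, again a contradiction.
\end{proof}

\section{Theorem \ref{thm-main}}

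We need the following consequence of Grynkiewicz's weighted setpartition theorem. It is obtained from the statement at the start of \cite[Section 5]{GMO} by taking $S'$ to be $S$ with all multiplicities truncated at $n$. The quantity $Nn+e$ appearing there is then at least the sum below.

\begin{theirtheorem}\label{thm-partition}
Let $G$ be a finite abelian group, let $W$ be a sequence of $n$ integers relatively prime to $|G|$, and let $S\in\Fc(G)$ with $|S|\geq n$. Then there is a subgroup $H\leq G$ such that the number of $H$-cosets contained in $\Sigma_n(W,S)$ is at least
$$\sum_{C\in G/H}\min\{n,\vp_C(S)\}-n+1.$$
\end{theirtheorem}

Until the end of the proof of Theorem \ref{thm-main}, $(W,S)$ is a counterexample with $n\geq7$. Let $k=n-1$, and let $X$ be the set of elements with multiplicity exactly $n$ in $S$.

\begin{lemma}\label{lem-coset}
(a) There are distinct $g_1,g_2\in X$ with $w_n(g_1-g_2)=0$.

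(b) If $C$ is a coset of a nontrivial subgroup $H$, then $\vp_C(S)\leq n+\frac nk(|H|-2)$.
\end{lemma}

\begin{proof}
(a) Suppose not. Let $A_n=X$, or let $A_n$ be a single term if $X$ is empty. The remaining terms have a $k$-setpartition, and Theorem \ref{thm-wegz} gives a contradiction.

(b) Translate so that $C=H$. Let $S_H$ be the subsequence of terms in $H$, and let $Y=X\cap H$. If $|Y|\leq1$, then the argument for (a), applied in $H$, shows $|S_H|\leq n+|H|-2$.

Otherwise, let $A_1,\ldots,A_k$ be a setpartition of $S_HY^{-1}$. Each $A_i$ contains $Y$. So for $g\in Y$, the set $\sum_{i=1}^kw_i\cdot A_i+w_ng$ is a subset of $H\cap\Sigma_n(W,S)$ containing $0$, and it must be aperiodic. Kneser's Theorem gives $|S_H|-|Y|-k+1\leq|H|-1$. Since $|Y|\leq|S_H|/n$, the bound follows.
\end{proof}

Fix a setpartition $A_1,\ldots,A_k$ of $SX^{-1}$ whose sizes differ by at most one. Each $A_i$ contains $X$. Let $b_i=|A_i|-1$, $b=\min b_i$ and $\tau=m-2-\sum b_i$. As in the last proof, $\sum_{i=1}^kw_i\cdot A_i$ is aperiodic, so $\tau\geq0$. Also $\sum b_i=|S|-|X|-k\geq m-|X|$. Thus
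\begin{equation}\label{tau}
0\leq\tau\leq|X|-2\leq b-1\quad\mbox{ and }\quad m\geq kb+2.
\end{equation}
All of this, like the next lemma, holds for any indexing of $w_1,\ldots,w_k$ and of the $A_i$.

\begin{lemma}\label{lem-free}
The set $w_1\cdot A_1+w_2\cdot A_2$ contains no coset of a nontrivial subgroup.
\end{lemma}

\begin{proof}
Suppose it contains a coset of $K\neq\{0\}$. Then so does $w_1\cdot A'_1+w_2\cdot A'_2$ for some $A'_i\subseteq A_i$ with $|A'_i|\leq|K|$. Fix $g\in X$, to be used with the weight $w_n$, and let $S_1=S(A'_1A'_2g)^{-1}$. Since $\Sigma_n(W,S)\neq G$, we have $\Sigma_{n-3}(w_3\cdots w_k,S_1)+K\neq G$. Theorem \ref{thm-partition}, applied in $G/K$, therefore gives a subgroup $H\geq K$, of index $M\geq 2$, such that
$$(N-1)(n-3)+e\leq M-2.$$
Here $N$ is the number of $H$-cosets containing at least $n-3$ terms of $S_1$, and $e$ is the number of terms of $S_1$ outside them. These $N$ cosets cover $X$.

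Let $y=|H|-2\geq0$, $V=n+\frac76y$ and $R=|A'_1\setminus X|+|A'_2\setminus X|$. By Lemma \ref{lem-coset}(b), each $H$-coset contains at most $V$ terms of $S$. Hence
$$M(y+2)+n-1\leq|S|\leq NV+e+R\leq V+(M-2)\frac V{n-3}+R.$$
Since $\frac V{n-3}\leq\frac74+\frac7{24}y$, this yields
\begin{equation}\label{R}
R\geq(M-2)\Big(\frac14+\frac{17}{24}y\Big)+\frac56y+3.
\end{equation}

If $M\geq7$, then \eqref{R} contradicts $R\leq2|K|\leq2y+4$. If $M\leq6$, then subtracting $m/3=M(y+2)/3$ from \eqref{R} gives
$$R-\frac m3\geq(M-2)\Big(\frac38y-\frac5{12}\Big)+\frac y6+\frac53\geq0.$$
This is also impossible, because $|X|\geq 2$ and \eqref{tau} give $R\leq 2b<m/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{tau} and Lemma \ref{lem-free}, Theorem \ref{thm-inverse} applies to the sets $w_i\cdot A_i$, however the weights $w_1,\ldots,w_k$ are indexed. In particular, $G$ is cyclic.

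\medskip
\emph{Step 1: the weights.}

Index the sets so that $A_1$ and $A_3$ are the two smallest. For $j\in\{1,3\}$ we have $\sum b_i\geq6b_j-1$, so the numerical hypotheses of Lemma \ref{lem-dilate} hold with $a=b_j$ and $w=b_j+\tau+1$.

Let $g$ be the generator given by Theorem \ref{thm-inverse}, and let $g'$ be the one obtained after interchanging $w_1$ and $w_2$. The set $w_3\cdot A_3$ occurs both times, so $g'=\pm g$ by Lemma \ref{lem-dilate}. Hence $w_1\cdot A_1$ and $w_2\cdot A_1$ both lie in progressions with difference $g$ and $b_1+\tau+1$ terms, and the same lemma gives $w_1\equiv\pm w_2\pmod m$. The indexing of the weights was arbitrary, so $w_i\equiv\pm x$ for all $i\leq k$, where $x=w_1$.

Let $\delta\in[-k,k]$ be the number of plus signs minus the number of minus signs, so that $w_n\equiv-\delta x\pmod m$. Take $g_1,g_2$ from Lemma \ref{lem-coset}(a), and let $H=\langle g_1-g_2\rangle$. Then $|H|$ divides $\delta$. The coset $g_1+H$ contains at least $2n$ terms of $S$, so $|H|\geq k+2$ by Lemma \ref{lem-coset}(b). Therefore $\delta=0$, which proves (i). We also see that $m\geq n+1$, so $u\geq1$.

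\medskip
\emph{Step 2: every nonempty subset of $\Sigma_t(S)$ is aperiodic, and $|\Sigma_t(S)|\leq\mu(m)$.}

Let $U_1$ and $U_2$ be subsequences of $S$ of length $t$. In both, replace the terms of their greatest common subsequence by copies of $g_1$. This does not change $\sigma(U_1)-\sigma(U_2)$, and afterwards $U_1U_2g_1\mid S$, since $g_1$ has multiplicity $2t+1$. Thus
$$x\cdot(\Sigma_t(S)-\Sigma_t(S))\subseteq\Sigma_n(W,S),$$
and $\Sigma_t(S)-\Sigma_t(S)$ contains no nontrivial subgroup. By the pigeonhole principle, $\Sigma_t(S)$ has at most $\lfloor q/2\rfloor$ elements in each coset of a subgroup of prime order $q$. Both assertions follow.

\medskip
\emph{Step 3: the lift.}

By Theorem \ref{thm-inverse} and (i), we can identify $G$ with $\Z/m\Z$ so that each $A_i$ lies in a block of $b_i+\tau+1$ consecutive residues. Translate so that $0\in X$. Since $b_i+\tau\leq2b$ and $4b<m$, each term of $S$ has a unique representative in $[-2b,2b]$. These representatives form a lift $T$, and we now regard $X$ and the $A_i$ as sets of integers. As $\diam A_i\leq b_i+\tau\leq2b_i-1$, each $A_i$ contains two consecutive integers.

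Let $y$ and $z$ be the least and greatest terms of $T$. We claim that $d:=z-y\leq2b$. Suppose not. Then we can re-index so that $y\in A_{k-1}$, $z\in A_k$ and $b_1\geq\ldots\geq b_{k-2}$. Both $A_{k-1}$ and $A_k$ contain $X$, and $\diam X\geq\tau+1$ by \eqref{tau}. Hence $d<b_{k-1}+b_k+\tau$, and the set $Y=A_1+A_2+\{y,z\}$ satisfies
$$\diam Y<b_1+b_2+b_{k-1}+b_k+3\tau<m.$$
Reduction modulo $d$ is injective on $A_1$ and on $A_2$. So both parts of Lemma \ref{lem-mod} give
$$|Y|\geq|A_1+A_2|+\min\{d,\tfrac32(b+1)\}\geq b_1+b_2+1+\tfrac32(b+1).$$
Modulo $m$, the set $Y+\sum_{i=3}^{t-1}A_i$ lies in $\Sigma_t(S)$. By Step 2 and Kneser's Theorem,
$$m\geq2|\Sigma_t(S)|\geq2\sum_{i=1}^{t-1}b_i+3b+5\geq\sum_{i=1}^{k-2}b_i+3b+5\geq\sum_{i=1}^kb_i+b+3>m.$$
This contradiction proves the claim. Thus $td\leq kb<m$, which is the first assertion of (iii). Consequently, $|\Sigma_t(T)|=|\Sigma_t(S)|\leq\mu(m)$.

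\medskip
\emph{Step 4: the bounds in (ii) and (iii).}

Truncate all multiplicities in $T$ at $t$, and let $c_1\leq\ldots\leq c_N$ be the remaining terms. We have
$$N\geq(u+1)t+\min\{v,t\}.$$
This is clear if at least $u+2$ values have multiplicity at least $t$ in $T$. If only $j\leq u+1$ values do, then $N\geq jt+|S|-jn\geq(u+1)t+v$.

For $i\in[1,t]$, let $C_i=\{c_j:j\equiv i\pmod t\}$ and $\ell_i=\diam C_i$. The $C_i$ form a setpartition of $c_1\cdots c_N$. Their sizes are at least $u+1$ and differ by at most one, each contains $0$, and $\sum\ell_i=L_t(T)$. Let $C=C_1+\ldots+C_t\subseteq\Sigma_t(T)$ and $\eta=|C|-(N-t+1)\geq0$. Then
$$ut+\min\{v,t\}+1+\eta\leq|C|\leq\mu(m),$$
which proves (ii). Since $\mu(m)\leq m/2=ut+(u+v+1)/2$ and $v\leq2t$, it also gives $\eta\leq(u-1)/2$.

Re-index the $C_i$ by increasing diameter, putting larger sets first in case of a tie. The numbers $e_i=\ell_i+1-|C_i|$ then satisfy $e_i\geq e_1$ for all $i$.

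The set $C_1$ generates $\Z$. Otherwise, as $T$ contains consecutive integers, some $C_i$ meets two cosets of $\langle C_1\rangle$. Then $|C_1+C_i|\geq2|C_1|+|C_i|-2$, which forces the contradiction $\eta\geq u$.

For $j\geq2$, the set $C_1$ has at least $u$ residues modulo $\ell_j$, and $C_j$ has $|C_j|-1$. Lemma \ref{lem-mod} with $d=\ell_j$ therefore gives
$$\min\Big\{\ell_j,\ |C_j|-1+\frac u2\Big\}\leq\Big|\sum_{i=1}^jC_i\Big|-\Big|\sum_{i=1}^{j-1}C_i\Big|\leq|C_j|-1+\eta.$$
As $\eta<u/2$, the minimum is $\ell_j$. Summing over $j$ yields $|C|\geq|C_1|+\sum_{j=2}^t\ell_j$. This says both that $|C|\geq L_t(T)+1-e_1$ and that $\eta\geq\sum_{j=2}^te_j\geq(t-1)e_1$. Therefore
$$L_t(T)<\mu(m)+e_1\quad\mbox{ and }\quad e_1\leq\frac{u-1}{2(t-1)}=\frac{u-1}{n-3},$$
which completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (a) and (b) follow from Theorem \ref{thm-main} and Proposition \ref{prop-converse}, since $m\leq n(n-2)$ implies $u\leq n-3$.

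For (c), we may assume by (a) that $G$ is cyclic and $n=2t+1$. Note that
$$\frac{tm}n<ut+\min\{v,t\}+1\quad\mbox{ and }\quad ut+\min\{v,t\}<\frac{tm}n+t.$$
If (ii) holds and $q$ is an odd prime divisor of $m$, the first inequality gives $\frac{n-1}{2n}<\frac{q-1}{2q}$, so $q>n$. Conversely, if every odd prime divisor of $m$ exceeds $n$ and $m\geq n^3$, then
$$\mu(m)\geq\frac{(n+1)m}{2(n+2)}=\frac{tm}n+\frac m{n(n+2)}>\frac{tm}n+t,$$
and (ii) follows from the second inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DF} J.-M. Deshouillers and G. A. Freiman, A step beyond Kneser's theorem for abelian finite groups, \emph{Proc. London Math. Soc.} 86 (2003), 1--28.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive number theory, \emph{Bull. Res. Council Israel} 10F (1961), 41--43.

\bibitem{GR} B. Green and I. Z. Ruzsa, Sets with small sumset and rectification, \emph{Bull. London Math. Soc.} 38 (2006), 43--52.

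\bibitem{WEGZ} D. J. Grynkiewicz, A weighted Erd\H{o}s-Ginzburg-Ziv theorem, \emph{Combinatorica} 26 (2006), 445--453.

\bibitem{Itt} D. J. Grynkiewicz, Iterated sumsets and setpartitions, arXiv:1709.09288.

\bibitem{G3k} D. J. Grynkiewicz, The $3k-4$ theorem modulo a prime: high density for $A+B$, arXiv:2402.15028.

\bibitem{GMO} D. J. Grynkiewicz, L. E. Marchan and O. Ordaz, Representation of finite abelian group elements by subsequence sums, \emph{J. Th\'eor. Nombres Bordeaux} 21 (2009), 559--587; arXiv:0806.0309.

\bibitem{Ham} Y. O. Hamidoune, On weighted sums in abelian groups, \emph{Discrete Math.} 162 (1996), 127--132.

\bibitem{LMPV} V. Lev, M. Matolcsi, P. P. Pach and D. Varga, On the density of Kravitz sets, arXiv:2510.16522.

\bibitem{LS} V. F. Lev and P. Y. Smeliansky, On addition of two distinct sets of integers, \emph{Acta Arith.} 70 (1995), 85--91.

\bibitem{Nat} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.

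\bibitem{Olson} J. E. Olson, On the sum of two sets in a group, \emph{J. Number Theory} 18 (1984), 110--120.

\bibitem{Ruzsa} I. Z. Ruzsa, Essential components, \emph{Proc. London Math. Soc.} 54 (1987), 38--56.

\end{thebibliography}

\end{document}
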